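# A power-law strong approximation of loop-erased random walk by SLE₂ in the natural parameterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple chordal loop-erased random walk on $N^{-1}\mathbb Z^2$, run at constant speed, with SLE$_2$ parameterized by Minkowski content. Outside an event of probability $O(N^{-u})$, the two paths are within distance $N^{-u}$ at all times and their lifetimes differ by at most $N^{-u}$. No time change is allowed, and the estimate is uniform over Hölder domains. The earlier bound, due to Lawler and Viklund, is logarithmic in $N$. The proof compares the expected remaining lifetimes of the two curves. Away from the boundary this is done with the reverse-time Loewner flow, and near the boundary with a bound on bottlenecks.

## 1. Introduction, motivation and results

### 1.1. Introduction

Loop-erased random walk (LERW) is the path obtained by removing the loops of a simple random walk in chronological order. Lawler, Schramm and Werner [LSW] proved that its planar scaling limit is SLE$_2$. Their theorem treats curves up to reparameterization, so it ignores the number of steps. On a lattice of mesh $1/N$ this number is of order $N^{5/4}$ [Ke, La]. Its continuum counterpart is the $5/4$-dimensional Minkowski content of the SLE curve, which defines the *natural parameterization* [LS, LR1]. Lawler and Viklund [LV1] proved that LERW run at constant speed converges to SLE$_2$ in this parameterization.

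Schramm [S2, Section 3] asked how fast lattice curves converge to SLE. Power laws are known when the curves are parameterized by capacity; see [BJK, JV, LV2] for LERW and [BR] for percolation. Capacity does not control length, however: a path can take many steps while its capacity hardly changes.

The analogue of the strong approximation of random walk by Brownian motion should compare the $n$-th step of LERW with the position of SLE$_2$ at the corresponding natural time. For this problem the error in [LV1] is a negative power of $\log N$, and we know of no improvement. Such a bound says nothing about the mesoscopic scales $N^{-p}$. In this paper we prove a power law.

### 1.2. Overview, results and related work

Let $L(t)$ be the rescaled number of steps of the LERW up to capacity time $t$, and let $\Theta(t)$ be the content of the SLE curve up to time $t$. We couple the driving terms so that both curves remain Markovian in a common filtration. Consider the expected remaining lifetimes
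$$U=\mathbb E[L_\infty-L\mid\text{past}],\qquad V=\mathbb E[\Theta_\infty-\Theta\mid \text{past}].$$
Then $L-\Theta+U-V$ is a martingale. Consequently a bound on $U-V$ that is uniform in time gives a bound on $L-\Theta$.

To estimate $U-V$, map each slit domain to the half-plane and let $Q$ be a large region at height at least $d$, where $d$ is mesoscopic. Split $U=U^{\rm in}+U^{\rm out}$ according to whether the future steps lie in the image of $Q$. Let $I^N$ and $I$ be the integrals of the SLE Green's function over the images of $Q$ in the discrete and the continuum slit domain. Then
$$U-V=(U^{\rm in}-I^N)+(I^N-I)+(I-V)+U^{\rm out}=:A_1+A_2+A_3+A_4. \tag{1.1}$$
The term $A_1$ is controlled by the one-point estimate of Beneš, Lawler and Viklund [BLV]. The reverse-time Loewner flow controls $A_2$, and an SLE derivative estimate controls $A_3$.

The difficult term is $A_4$, about which the driving terms say nothing. Here we use the idea behind Johansson Viklund's tip structure modulus [JV]: analytic information at height $d$ extends to the boundary if the discrete curve has no bottlenecks. We show that the steps counted by $A_4$ lie, up to a negligible set, in a small ball around the tip or in a thin neighborhood of the original boundary. The Barlow–Masson estimates [BM] show that these sets contain few steps.

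Here is an informal version of the result; see Theorem 4.2 for the precise one.

**Theorem.** *Let $\eta^\circ$ be chordal LERW on $N^{-1}\mathbb Z^2$ in a Hölder domain, traversing each edge in time $c_*N^{-5/4}$. Let $\gamma^\circ$ be SLE$_2$ in the natural parameterization. There are $u>0$ and a coupling such that*
$$\mathbb P\Big\{\sup_{s\ge0}|\eta^\circ(s)-\gamma^\circ(s)|+|L_\infty-\Theta_\infty|>N^{-u}\Big\}\le CN^{-u}.$$

Besides the rate, this improves [LV1] in two ways. The boundary need not be analytic, and the curves are compared at equal times. We do not optimize $u$, and we do not treat the radial walk.

Section 2 contains deterministic estimates for the Loewner equation, and Section 3 the geometric condition. The theorem is proved in Section 4. Appendix A collects estimates for SLE$_2$, and Appendix B deals with discretization.

Several ideas come from earlier work. The use of the Green's function as an observable, the Markovian coupling and the comparison of Doob–Meyer decompositions are from [LV1, LV2]. The Skorokhod scheme is from [LSW]. Lemmas 2.1 and 3.1 are variants of estimates in [JV] and [JVRW], and Lemma 4.3 adapts Schramm's quasi-loop argument [S1]. Lemma 4.8 is an $L^1$ version of the classical energy identity for potentials. The main new step is the bound on $A_4$, which holds simultaneously for all times. It also makes the two-point estimates for LERW used in [LV1] unnecessary.

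## 2. Preliminaries and deterministic Loewner estimates

### 2.1. Preliminaries

Let $\mathbb H$ be the upper half-plane and $\chi$ the chordal metric on the sphere. Put
$$B_\rho^+=\{w\in\mathbb H:|w|\le\rho\},\qquad Q(\rho,d)=\{w:\rho\le|w|\le1/\rho,\ \operatorname{Im}w\ge d\}.$$
Fix $\alpha\in(0,1]$ and $C_0\ge1$. A conformal map $\psi:\mathbb H\to D$ is *regular* if
$$|\psi(w)-\psi(w')|\le C_0\,\chi(w,w')^\alpha,\qquad|\psi'(i)|\ge1/C_0 .$$
Positive constants $c,C$ depend only on $\alpha$ and $C_0$ and may change from line to line.

For a simple curve in $\mathbb H$ from $0$ with driving term $W$, let $g_t$ solve $\partial_tg_t=2/(g_t-W_t)$. Write
$$f_t=g_t^{-1},\qquad\hat f_t(w)=f_t(W_t+w),\qquad F_t=\psi\circ\hat f_t,\qquad D_t=F_t(\mathbb H).$$
For $z=F_t(w)$ define
$$r_t(z)=2\operatorname{Im}w\,|F_t'(w)|,\qquad S_t(z)=\frac{\operatorname{Im}w}{|w|},\qquad G_t(z)=r_t(z)^{-3/4}S_t(z)^3 .$$
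With $\mathsf G(w)=(2\operatorname{Im}w)^{-3/4}(\operatorname{Im}w/|w|)^3$, a change of variables gives
$$\int_{F_t(E)}G_t\,dA=\int_E|F_t'|^{5/4}\,\mathsf G\,dA .$$

We use Koebe's theorems freely, together with the following standard facts.

- The radius of the hull at time $t$ is at least $\sqrt{2t}$ and is comparable to $\sqrt t+\sup_{[0,t]}|W|$ [LSW, Lemma 2.1]. Moreover, $|f_t(\zeta)-\zeta|$ is at most three times this radius.
- (Beurling estimate.) Brownian motion from $z$ travels distance $r$ inside a simply connected domain $\Omega$ with probability at most $C(\operatorname{dist}(z,\partial\Omega)/r)^{1/2}$. A conformal map of $\Omega$ onto the disk sending $z$ to $0$ takes connected sets of diameter $\delta$ to sets of diameter at most $C(\delta/\operatorname{dist}(z,\partial\Omega))^{1/2}$.

### 2.2. The reverse-time flow

**Lemma 2.1.** *Let $W,W^*$ be driving terms, $T\ge1$, $t,t'\le4T$ and $0<y\le1$. If $\operatorname{Im}w\ge y$, then*
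$$|\hat f^{\,*}_t(w)-\hat f_{t'}(w)|\le C\sqrt T\,y^{-2}\Big(\sup_{[0,t]}|W^*-W|+|W_t-W_{t'}|+|t-t'|\Big).$$

*Proof.* We have $f_t(\zeta)=k_t$, where $\partial_sk_s=-2/Z_s$, $Z_s=k_s-W_{t-s}$ and $k_0=\zeta$. Let $v=\operatorname{Im}\zeta$ and $Y=(v^2+4t)^{1/2}$. Since $\partial_s\log\operatorname{Im}k_s=2/|Z_s|^2$ and $|\partial_s\log k_s'|=2/|Z_s|^2$,
$$v\le\operatorname{Im}f_t(\zeta)\le Y,\qquad v/Y\le|f_t'(\zeta)|\le Y/v. \tag{2.1}$$
If $\omega=\sup_{[0,t]}|W^*-W|$, then $|\partial_s(k-k^*)|\le2(|k-k^*|+\omega)/|ZZ^*|$. The inequalities of Gronwall and Cauchy–Schwarz give $|f_t(\zeta)-f^*_t(\zeta)|\le\omega Y/v$. The shifts in space and time are handled by (2.1) and $|\partial_tf_t|\le2|f_t'|/v$. ∎

**Lemma 2.2.** *Let $\psi$ be regular and $M\ge2$, and suppose that the hull at time $t$ lies in $B(0,M)$. If $|w|\le M$ and $\operatorname{Im}w\ge1/M$, then $|F_t'(w)|$ and $\operatorname{dist}(F_t(w),\partial D_t)$ are at least $M^{-C}$.*

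*Proof.* By (2.1), $|\hat f_t'(w)|\ge M^{-C}$ and $\operatorname{Im}\hat f_t(w)\ge1/M$. Also $|\hat f_t(w)|\le CM$. Apply the distortion theorem to $\psi$ and the one-quarter theorem to $F_t$. ∎

### 2.3. Integrals of the Green's function

**Lemma 2.3.** *Let $F$ map $\mathbb H$ conformally onto a domain of area at most $C$, and put $J(E)=\int_E|F'|^{5/4}\mathsf G\,dA$. For $d\le\rho$,*
$$J\{|w|\ge\rho,\ \operatorname{Im}w\le d\}\le C(d/\rho)^{21/8},$$
$$J\{\rho\le|w|\le2\rho\}\le C\operatorname{dist}(F(i\rho),\partial F(\mathbb H))^{5/4}.$$

*Proof.* By Hölder's inequality,
$$J(E)\le\operatorname{area}(F(E))^{5/8}\Big(\int_E\frac{(\operatorname{Im}w)^6}{|w|^8}\,dA\Big)^{3/8}.$$
For the first set the last integral is $O((d/\rho)^7)$.

For the second bound, let $\Delta$ be the distance in the statement. Let $E_j$, $j\ge0$, be the part of the half-annulus where $2^{-j}\rho\le\operatorname{Im}w\le2^{1-j}\rho$. The growth theorem gives $\operatorname{diam}F(E_j)\le C4^j\Delta$. Hence $J(E_j)\le C2^{5j/2}2^{-21j/8}\Delta^{5/4}$, which is summable. ∎

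## 3. A geometric condition

Let $\eta$ be a simple curve in $D$ from $\psi(0)$ to $\psi(\infty)$, parameterized by capacity. Let $\delta\le R/100$. We say that $\eta$ has a *$(\delta,R)$-quasi-loop* if there are points $x,y\in\eta$ such that

- $|x-y|\le\delta$ and $\operatorname{dist}(x,\partial D)\ge2R$, and
- the arc of $\eta$ between $x$ and $y$ leaves $B(x,R)$.

Excluding quasi-loops bounds the tip structure modulus of [JV] away from $\partial D$. We need two consequences. The first controls a whole conformal neighborhood of the tip, and the second controls the future of the curve.

**Lemma 3.1.** *Suppose that $\eta$ has no $(\delta,R)$-quasi-loop and that $\delta$ is smaller than a universal constant.*

1. *If $z_0=F_t(10i\rho)$ satisfies $\operatorname{dist}(z_0,\partial D)\ge3R$ and $\operatorname{dist}(z_0,\partial D_t)\le\delta^2$, then $F_t(B_\rho^+)\subset B(z_0,2R)$.*
2. *If $z\in\eta(t,\infty)$ and $\operatorname{dist}(z,\partial D_t)\le\delta$, then $\operatorname{dist}(z,\partial D)\le2R$ or $|z-\eta(t)|\le R$.*

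*Proof.* (1) Brownian motion from $10i\rho$ avoids $B_\rho^+$ and exits $\mathbb H$ through $(\rho,\infty)$ with a universal positive probability. The same holds for $(-\infty,-\rho)$. By the Beurling estimate, its image under $F_t$ leaves $B(z_0,\delta/2)$ with probability $O(\delta^{1/2})$. So there is a crosscut $\mathcal C\subset B(z_0,\delta/2)$ of $D_t$ separating $F_t(B_\rho^+)$ from $\psi(\infty)$.

Both endpoints of $\mathcal C$ lie on $\eta[0,t]$. Together with the arc of $\eta$ between them, $\mathcal C$ forms a Jordan curve in $B(z_0,2R)$. The two components of $D_t\setminus\mathcal C$ lie on opposite sides of this curve. The one adjacent to $\psi(\infty)$ lies outside, so $F_t(B_\rho^+)$ lies inside.

(2) If $\operatorname{dist}(z,\partial D)>2R$, then $z$ is within $\delta$ of a point of $\eta[0,t]$. The arc joining the two points contains $\eta(t)$. ∎

## 4. LERW and SLE₂ in natural time

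### 4.1. Definitions

Let $A\subset\mathbb Z^2$ be finite and simply connected, meaning that $A$ and $\mathbb Z^2\setminus A$ are connected. Let $D^N$ be the interior of the union of the closed squares of side $1/N$ centered at the points of $N^{-1}A$. Let $a^N\ne b^N$ be midpoints of edges leaving $N^{-1}A$. Let $\psi_N:\mathbb H\to D^N$ be conformal, with $\psi_N(0)=a^N$ and $\psi_N(\infty)=b^N$.

Let $X$ be simple random walk started at the inner endpoint of the edge $a^N$ and conditioned to exit through $b^N$. Its loop-erasure is a simple polygonal curve $\eta$ passing through edge midpoints $a_0=a^N,a_1,\dots,a_m=b^N$. We use two classical properties.

- Given $\mathcal F_n=\sigma(a_0,\dots,a_n)$, the rest of $\eta$ is LERW from $a_n$ to $b^N$ in the component $A_n$ of the unvisited vertices that is adjacent to $b^N$.
- The reversal of $\eta$ is LERW from $b^N$ to $a^N$.

We parameterize $\eta$ by the capacity of $\psi_N^{-1}(\eta)$. We mark the associated objects of Section 2 with a superscript $N$, and write $t(n)$ for the time at which $a_n$ is reached.

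The main result of [BLV] states that there are $c_0,u_0>0$ with the following property. For every simply connected $A$, all marked edges, and every edge midpoint $z$ far from the boundary,
$$\mathbb P\{z\in\eta\}=c_0\,r^{-3/4}\big[S^3+O(r^{-u_0}S^{-1})\big]. \tag{4.1}$$
Here $r$ and $S$ are computed at $z$ in the union of squares, in lattice units. Call $z$ *attached* at step $n$ if it lies in the union of squares of $A_n$. The following version of (4.1) for slit domains is proved in Appendix B.

**Lemma 4.1.** *Let $z$ be an edge midpoint with $\ell=N\operatorname{dist}(z,\partial D^N_{t(n)})\ge C$ and $S^N_{t(n)}(z)\ge\ell^{-c}$. If $z$ is attached, then*
$$\mathbb P\{z\in\eta\mid\mathcal F_n\}=c_0N^{-3/4}G^N_{t(n)}(z)\,(1+O(\ell^{-c})).$$
*Otherwise this probability is zero. If $\psi_N$ is regular, then every point $F^N_{t(n)}(w)$ as in Lemma 2.2 with $M\le N^c$ is attached.*

Put $c_*=1/(2c_0)$. Let $\mu^N$ give mass $c_*N^{-5/4}$ to each of $a_1,\dots,a_m$, and let $L(t)=\mu^N(\eta[0,t])$. Let $\eta^\circ$ be $\eta$ run at constant speed so that $a_n$ is reached at time $nc_*N^{-5/4}$.

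Let $\gamma_{\mathbb H}$ be SLE$_2$ in $\mathbb H$, driven by a Brownian motion $W$ of speed $2$, and let $\gamma=\psi(\gamma_{\mathbb H})$. By [LR1], the $5/4$-dimensional Minkowski content of $\gamma_{\mathbb H}$ defines a conformally covariant nonatomic measure $\mu_{\mathbb H}$. We normalize it to have intensity $\mathsf G\,dA$. Set
$$\mu(E)=\int_{\psi^{-1}(E)}|\psi'|^{5/4}\,d\mu_{\mathbb H},\qquad\Theta(t)=\mu(\gamma[0,t]).$$
Define $\gamma^\circ$ by $\gamma^\circ(\Theta(t))=\gamma(t)$. By covariance and the Markov property, at a stopping time $\tau$,
$$\mathbb E[\Theta_\infty-\Theta(\tau)\mid\gamma[0,\tau]]=\int_{\mathbb H}|F_\tau'|^{5/4}\,\mathsf G\,dA. \tag{4.2}$$
The curves $\eta^\circ$ and $\gamma^\circ$ stay at their endpoints after their lifetimes $L_\infty$ and $\Theta_\infty$.

### 4.2. The convergence rate

**Theorem 4.2.** *There are $u>0$ and $C<\infty$, depending only on $\alpha$ and $C_0$, such that the following holds. Suppose that $\psi$ and $\psi_N$ are regular and that $\sup_{\mathbb H}|\psi-\psi_N|\le C_0N^{-\alpha}$. Then $\eta$ and $\gamma$ can be coupled so that*
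$$\mathbb P\Big\{\sup_{s\ge0}|\eta^\circ(s)-\gamma^\circ(s)|+|L_\infty-\Theta_\infty|>N^{-u}\Big\}\le CN^{-u}$$
*and $\mathbb E|L_\infty-\Theta_\infty|\le CN^{-u}$.*

**Remark.** One may always take $\psi=\psi_N$. The hypotheses also hold for grid approximations of a fixed quasidisk, in particular of any $C^{1+\alpha}$ Jordan domain; see Appendix B.2.

The hypotheses of the theorem are assumed from now on, and $N$ is large.

### 4.3. Quasi-loops and volume

Let $H(x)$ be the probability that simple random walk from $x$ exits through $b^N$. Then $X$ is the Doob transform of simple random walk by $H$.

**Lemma 4.3.** *If $10/N\le\delta\le R/100$, then $\eta$ has a $(\delta,R)$-quasi-loop with probability at most $CR^{-7}\delta^{1/2}$.*

*Proof.* Fix $v$ with $\operatorname{dist}(v,\partial D^N)\ge3R/2$, and let $B_1=B(v,R/10)$ and $B_2=B(v,R/2)$. By a union bound over $CR^{-2}$ centers, it suffices to consider the following event: $\eta$ contains vertices $x,p,y$, in this order, with $x,y\in B_1$, $|x-y|\le2\delta$ and $p\notin B_2$.

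Let $\sigma_j$ be the successive entrance times of $X$ into $B_1$, each followed by an exit from $B_2$ at time $\sigma_j'$. Let $J$ be the number of entrances. By Harnack's inequality, the law of $X$ on $[\sigma_j,\sigma_j']$ has density comparable to $1$ with respect to simple random walk.

Each such passage therefore takes at least $cR^2N^2$ steps in conditional mean. From any starting point in $B_1$, the expected total number of steps in $B_2$ is at most $CN^2$, again by Harnack's inequality. Thus $\mathbb EJ\le CR^{-2}$ uniformly in the starting point, and the Markov property gives $\mathbb EJ^2\le CR^{-4}$.

On the event above, the last visit of $X$ to $y$ falls in some interval $[\sigma_j,\sigma_j')$. The last visit to $p$ then precedes $\sigma_j$. So the part of $\eta$ up to $p$ is an initial segment of the loop-erasure of $X[0,\sigma_j]$, and $X$ avoids it after time $\sigma_j$.

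The loop-erasure of $X[0,\sigma_j]$ has at most $j-1$ maximal subpaths in $B_2$ that meet $B_1$ and are followed by an exit from $B_2$. One of them contains $x$. During $[\sigma_j,\sigma_j']$ the walk comes within $2\delta$ of this subpath inside $B_1$ and then leaves $B_2$ without hitting it. For each subpath this has conditional probability at most $C(\delta/R)^{1/2}$, by the discrete Beurling estimate [LL]. Summing over $j$ gives the bound $C\,\mathbb E[J^2]\,(\delta/R)^{1/2}$. ∎

We use the following estimate of Barlow and Masson [BM], combined with the growth estimate of [La]. Let $A'\subset\mathbb Z^2$ be finite and simply connected, and suppose that every point of $E\subset A'$ is within distance $n$ of $\mathbb Z^2\setminus A'$. Run an unconditioned simple random walk from any point of $A'$ until it leaves $A'$. Then
$$\mathbb P\{\text{its loop-erasure has more than }\lambda n^{5/4}\text{ points in }E\}\le2e^{-c\lambda}. \tag{4.3}$$

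**Lemma 4.4.** *Outside an event of probability $N^{-10}$, the following holds for all $r\ge1/N$. Every ball of radius $r$, and also the $r$-neighborhood of $\partial D^N$, has $\mu^N$-measure at most $Cr^{5/4}\log N$. In particular $\|L_\infty\|_2\le C\log N$.*

*Proof.* By regularity, any two vertices are at hyperbolic distance $O(\log N)$ in $D^N$. A Harnack chain gives $H\ge N^{-C}$. Conditioning on the exit edge therefore costs at most a factor $N^C$. The claim about the boundary follows from (4.3), with $\lambda$ a large multiple of $\log N$.

For a ball $B$, decompose according to the initial segment $\omega$ of $\eta$ before its first vertex in $B$. Let $\mathsf w(\omega)$ be the total simple random walk weight of the walks in $A$ whose loop-erasure is $\omega$. The sum of $\mathsf w(\omega)$ over all $\omega$ is at most the expected exit time from $A$, which is $O(N^2)$.

All points of $B$ are within $2rN+1$ lattice units of the complement of $A\setminus\omega$. By (4.3), applied in the relevant component of $A\setminus\omega$, the probability that $\eta$ has more than $\lambda(3rN)^{5/4}$ points in $B$ is at most
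$$N^C\sum_\omega\mathsf w(\omega)\cdot2e^{-c\lambda}\le N^{C}e^{-c\lambda}.$$
A union bound over lattice centers and dyadic radii finishes the proof. ∎

### 4.4. The coupling

We use the scales
$$1/T\gg R\gg\delta\gg\rho\gg d\gg h\gg1/N .$$
Each is a fixed power of the preceding one. The exponents are chosen from left to right, each sufficiently large in terms of $\alpha$, $C_0$ and the earlier exponents. In particular $T$ is a fixed positive power of $N$.

Call a quantity *small* if it is $O(T^{-c})$, and an event *likely* if its complement has small probability. Factors of $\log N$ do not affect smallness. Put $K=\lceil Th^{-2}\rceil$.

Let $n_0=0$ and $t_k=t(n_k)$. Here $n_{k+1}$ is the first $n>n_k$ such that
$$t(n)-t_k\ge h^2\qquad\text{or}\qquad\sup_{t\in[t_k,t(n)]}|W^N_t-W^N_{t_k}|\ge h .$$
While the hull stays in $B(0,h^{-2})$, two applications of the Beurling estimate show that one lattice step changes $W^N$ and $t$ by at most $h^{-C}N^{-1/4}\le h^3$. So the increments over a block satisfy
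$$|\Delta W^N|\le2h,\qquad\Delta t\le2h^2,\qquad(\Delta W^N)^2+\Delta t\ge h^2/2. \tag{4.4}$$
By induction, $t_K\le3T$, and the hull up to time $t_K$ has radius $O(T/h)$. In particular it does stay in $B(0,h^{-2})$. Moreover,
$$\eta(t_k,t_{k+1}]\subset F^N_{t_k}(B^+_{Ch})\subset F^N_{t_k}(B_\rho^+). \tag{4.5}$$

**Proposition 4.5.** *There is a coupling of $\eta$ and $W$, with random times $\tau_k$ and a filtration $(\mathcal G_k)_{k\le K}$, having the following properties.*

1. *The paths $\eta[0,t_k]$ and $W[0,\tau_k]$ are $\mathcal G_k$-measurable. Given $\mathcal G_k$, the rest of $\eta$ has its conditional law given $\mathcal F_{n_k}$, and $W_{\tau_k+\cdot}-W_{\tau_k}$ is a Brownian motion of speed $2$.*
2. *It is likely that $t_K\ge T/8$, $\max_k|t_k-\tau_k|\le h^{1/2}$ and $\sup_{t\le t_K}|W^N_t-W_t|\le h^{1/6}$.*

*Proof.* Condition on $\mathcal F_{n_k}$. Let $z$ be an edge midpoint closest to $F^N_{t_k}(i)$, or one closest to $F^N_{t_k}(1+i)$. Write $(F^N_{t_k})^{-1}(z)=Z=x+iy$. By Lemma 2.2 with $M=h^{-2}$, the point $Z$ is within $h$ of $i$ or of $1+i$. Lemma 4.1 applies to $z$ at both ends of the block, with relative error $O(h^3)$.

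Since $\mathbb P\{z\in\eta\mid\mathcal F_n\}$ is a martingale, the conditional mean of $G^N_{t_{k+1}}(z)/G^N_{t_k}(z)$ is $1+O(h^3)$. On the other hand, the Loewner equation and Taylor's formula give
$$\frac{G^N_{t_{k+1}}(z)}{G^N_{t_k}(z)}=1+\frac{3x}{|Z|^2}\Delta W^N+\frac{12x^2-3y^2}{2|Z|^4}\big((\Delta W^N)^2-2\Delta t\big)+O(h^3).$$
The coefficient pairs at $i$ and $1+i$ are $(0,-3/2)$ and $(3/2,9/8)$, which are linearly independent. Hence, conditionally,
$$\mathbb E[\Delta W^N]=O(h^3),\qquad\mathbb E[(\Delta W^N)^2-2\Delta t]=O(h^3).$$
By (4.4) we also get $\mathbb E[\Delta t]\ge h^2/7$.

Now construct the coupling inductively, starting from $\tau_0=0$. Given $\mathcal G_k$, run $W$ until a Skorokhod time $\tau_{k+1}$ at which its increment has the conditional law of $\xi=\Delta W^N-\mathbb E[\Delta W^N]$. Then sample the next block of $\eta$ from its conditional law given that $\xi$ equals this increment. After $K$ blocks, continue the two processes independently. This gives (1).

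The embedding satisfies $\mathbb E[\Delta\tau]=\mathbb E[\xi^2]/2$ and $\mathbb E[(\Delta\tau)^2]\le Ch^4$. So $\tau_k-t_k$ is the sum of a term $O(Th)$ and a martingale of variance $O(Th^2)$. Likewise, $t_K$ is the sum of a term at least $T/7$ and a martingale of variance $O(Th^2)$. Finally, $|W^N_{t_k}-W_{\tau_k}|\le CTh$ for all $k$. Doob's inequality and the modulus of continuity of Brownian motion give (2). ∎

Combine this with Lemma 2.1, the hypotheses on $\psi$ and $\psi_N$, and Cauchy's estimate. It is then likely that, for all $t\le t_K$, $|t-t'|\le h^{1/2}$ and $\operatorname{Im}w\ge d$,
$$|\hat f^N_t(w)-\hat f_{t'}(w)|+|F^N_t(w)-F_{t'}(w)|+|(F^N_t)'(w)-F'_{t'}(w)|\le h^{\alpha/8}. \tag{4.6}$$
By the derivative estimate (A.1), it is also likely that
$$|\hat f_t(iy)-\gamma_{\mathbb H}(t)|\le CT^{1/4}y^{1/2}\qquad(t\le4T,\ y\le10\rho). \tag{4.7}$$

**Proposition 4.6.** *Put $r_*=CT^{-\alpha/3}$, with $C$ large. It is likely that, for all $t\le t_K$, the hull of $\psi_N^{-1}(\eta[0,t])$ lies in $B(0,CT)$ and*
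$$\operatorname{diam}F^N_t(B_\rho^+)\le r_*,\qquad|\eta(t)-\gamma(t)|\le r_* .$$

*Proof.* Work on the likely event where Proposition 4.5(2), (4.6), (4.7) and Lemma A.2 hold, and where $\eta$ has no $(\delta,R)$-quasi-loop. The bound on the hull follows from Lemma A.2(1).

For $t\le1/T$, both hulls and the set $\hat f^N_t(B_\rho^+)$ lie in $B(0,CT^{-1/3})$. The claims then follow from regularity.

For $t\ge1/T$, put $z_0=F^N_t(10i\rho)$. By (4.6) and (4.7), $\hat f^N_t(10i\rho)$ is within $T^{-3}$ of $\gamma_{\mathbb H}(t)$. The latter point has imaginary part at least $T^{-2}$ and modulus $O(T)$. Lemma 2.2 at time $0$ gives $\operatorname{dist}(z_0,\partial D^N)\ge T^{-C}\ge3R$.

By Koebe's theorem, (4.6) and (4.7),
$$\operatorname{dist}(z_0,\partial D^N_t)+|z_0-\gamma(t)|\le C|F_t(10i\rho)-\gamma(t)|+Ch^{\alpha/8}\le\delta^2 .$$
Lemma 3.1(1) now gives $F^N_t(B_\rho^+)\subset B(z_0,2R)$. The closure of this set contains $\eta(t)$. ∎

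### 4.5. The expected remaining lifetimes

Set
$$U_k=\mathbb E[L_\infty-L(t_k)\mid\mathcal G_k],\qquad V_k=\mathbb E[\Theta_\infty-\Theta(\tau_k)\mid\mathcal G_k].$$

**Proposition 4.7.** *It is likely that $\max_{k\le K}|U_k-V_k|$ is small.*

*Proof.* Let $Q=Q(\rho,d)$ and
$$I^N_k=\int_Q|(F^N_{t_k})'|^{5/4}\mathsf G\,dA,\qquad I_k=\int_Q|F'_{\tau_k}|^{5/4}\mathsf G\,dA .$$
Let $U_k^{\rm in}$ be the contribution to $U_k$ of the midpoints in $F^N_{t_k}(Q)$. We bound the four terms of (1.1) on the likely event of Proposition 4.6 and its proof.

*The term $A_1$.* Apply Lemma 2.2 with $M=1/d$. Every midpoint in $F^N_{t_k}(Q)$ is at distance at least $d^C$ from the boundary, has $S^N_{t_k}\ge d\rho$, and is attached. By Lemma 4.1,
$$U_k^{\rm in}=(1+O(N^{-c}))\,\frac1{2N^2}\sum_zG^N_{t_k}(z),$$
where the sum is over these midpoints. Midpoints have density $2N^2$, so this is a Riemann sum for $I_k^N$. The integrand, its gradient, and the perimeter of $F^N_{t_k}(Q)$ are all at most $d^{-C}$. Thus $|A_1|\le d^{-C}N^{-c}$.

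*The term $A_2$.* By (4.6), $|A_2|\le d^{-C}h^{\alpha/8}$.

*The term $A_3$.* By (4.2), $-A_3$ is the integral of $|F'_{\tau_k}|^{5/4}\mathsf G$ over $\mathbb H\setminus Q$. By (4.7), the distance from $F_{\tau_k}(iy)$ to $\partial D_{\tau_k}$ is at most $C(T^{1/4}y^{1/2})^\alpha$ for $y\le\rho$. It is at most $Cy^{-\alpha}$ for $y\ge1/\rho$, because $\operatorname{Im}\hat f_{\tau_k}(iy)\ge y$. Summing Lemma 2.3 over dyadic half-annuli gives
$$|A_3|\le C(d/\rho)^{21/8}+C(T^{1/4}\rho^{1/2})^{5\alpha/4}.$$

*The term $A_4$.* Call a midpoint $z$ *exceptional* if, for some $n$,
$$\operatorname{dist}(z,\partial D^N_{t(n)})>\delta\qquad\text{and}\qquad S^N_{t(n)}(z)\le d/\rho .$$
Let $\nu$ be the first such $n$. We have $\nu\ge1$, because regularity gives $S^N_0\ge c\delta^{1/\alpha}$ at distance $\delta$ from $\partial D^N$.

The quantity $S$ is the sine of $\pi$ times the harmonic measure of one side of the curve. By the Beurling estimate, one lattice step changes it by $O((\delta N)^{-1/2})$. Hence $S^N_{t(\nu)}(z)\ge d/(2\rho)$, and Lemma 4.1 applies at the stopping time $\nu$. It gives
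$$\mathbb P\{z\in\eta,\ z\text{ is exceptional}\}\le C(\delta N)^{-3/4}(d/\rho)^3 .$$
So the set $\mathcal Z$ of exceptional midpoints satisfies $\mathbb E\,\mu^N(\mathcal Z)\le C\delta^{-3/4}(d/\rho)^3$.

Now define a random variable that does not depend on $k$:
$$\Xi=\sup_x\mu^N\big(\overline B(x,r_*)\big)+\mu^N\{\operatorname{dist}(\cdot,\partial D^N)\le r_*\}+\mu^N(\mathcal Z)+L_\infty\mathbf 1\{\eta\text{ has a }(\delta,R)\text{-quasi-loop}\}.$$
By the preceding bound and Lemmas 4.3 and 4.4, $\mathbb E\,\Xi$ is small.

Let $\mathcal H_k\in\mathcal G_k$ be the event that the discrete hull at time $t_k$ lies in $B(0,CT)$ and that $\operatorname{diam}F^N_{t_k}(B_\rho^+)\le r_*$. Suppose that $\mathcal H_k$ occurs and that $\eta$ has no quasi-loop. Let $z=F^N_{t_k}(w)$ be a future midpoint of $\eta$ with $w\notin Q$. There are four cases.

- If $|w|<\rho$, then $z$ is within $r_*$ of the tip.
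- If $|w|>1/\rho$, then $|\hat f^N_{t_k}(w)|\ge1/(2\rho)$, so $z$ is within $r_*$ of $b^N$.
- If $\operatorname{dist}(z,\partial D^N_{t_k})\le\delta$, then by Lemma 3.1(2) the point $z$ is within $r_*$ of the tip or of $\partial D^N$.
- Otherwise $|w|\ge\rho$, $\operatorname{Im}w<d$ and $\operatorname{dist}(z,\partial D^N_{t_k})>\delta$, so $z$ is exceptional.

On $\mathcal H_k$, the total mass of these midpoints is therefore at most $\Xi$. This remains true if there is a quasi-loop. Hence $0\le A_4\le\mathbb E[\Xi\mid\mathcal G_k]$ on $\mathcal H_k$. By Doob's inequality,
$$\mathbb P\Big\{\max_k\mathbb E[\Xi\mid\mathcal G_k]>(\mathbb E\,\Xi)^{1/2}\Big\}\le(\mathbb E\,\Xi)^{1/2}.$$
By Proposition 4.6 it is likely that all the $\mathcal H_k$ occur. This completes the proof. ∎

**Lemma 4.8.** *Let $(P_k)_{k\le K}$ and $(P_k')_{k\le K}$ be nondecreasing adapted sequences starting at $0$. Let $P_\infty\ge P_K$ and $P'_\infty\ge P'_K$ have $L^p$ norms at most $\Lambda$, where $1<p\le2$ and $\Lambda\ge1$. Put*
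$$E_k=\mathbb E[P_\infty-P_k\mid\mathcal G_k]-\mathbb E[P'_\infty-P'_k\mid\mathcal G_k].$$
*Suppose that, outside an event of probability $\beta\le1$, all $|E_k|$ and all increments of $P$ and $P'$ up to index $K$ are at most $\beta$. Then, with $q=(1-1/p)/2$,*
$$\mathbb P\Big\{\max_{k\le K}|P_k-P'_k|>2\beta^q\Big\}\le C_p\Lambda\beta^q .$$

*Proof.* Put $Y=P-P'$, so that $Y+E$ is a martingale. Let $\nu$ be the first index at which one of the assumed bounds fails, with $\nu=K$ if there is none. Let $\mathcal N$ be the event of failure.

Take $\phi(x)=(\beta+x^2)^{1/2}$, so that $|\phi'|\le1$ and $0\le\phi''\le\beta^{-1/2}$. Write $e_k=\phi'(Y_k)$ and $\Delta_k=Y_{k+1}-Y_k$. Then
$$|Y_\nu|\le\beta^{1/2}+\sum_{k<\nu}e_k\Delta_k+\sum_{k<\nu}\min\{\beta^{-1/2}\Delta_k^2,\,2|\Delta_k|\}.$$
The martingale property and summation by parts, with $e_0=0$, give
$$\mathbb E\sum_{k<\nu}e_k\Delta_k=-\mathbb E\sum_{k<\nu}e_k(E_{k+1}-E_k)=\mathbb E\Big[-e_\nu E_\nu+\sum_{k<\nu}E_{k+1}(e_{k+1}-e_k)\Big].$$

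A step without failure contributes at most $2\beta^{1/2}|\Delta_k|$ to the two remaining sums, and $\sum_k|\Delta_k|\le P_\infty+P'_\infty$. The failing step and the boundary term contribute at most
$$\beta+C\big(P_\infty+P'_\infty+\max_k|E_k|\big)\mathbf 1_{\mathcal N}.$$
By the inequalities of Hölder and Doob, $\mathbb E|Y_\nu|+\mathbb E|E_\nu|\le C_p\Lambda\beta^{2q}$. Apply Doob's maximal inequality at level $\beta^q$ to $Y+E$ stopped at $\nu$. Off $\mathcal N$ we have $\nu=K$ and $|E_k|\le\beta\le\beta^q$, and the claim follows. ∎

### 4.6. Proof of Theorem 4.2

We apply Lemma 4.8 with $P_k=L(t_k)$ and $P'_k=\Theta(\tau_k)$. By Lemmas 4.4 and A.1, we may take $\Lambda=C\log N$. Proposition 4.7 bounds $E_k=U_k-V_k$.

It is likely that all increments of $P$ are small, by (4.5), Proposition 4.6 and Lemma 4.4. It is also likely that $\tau_{k+1}-\tau_k\le3h^{1/2}$ for all $k$. Lemma A.2(3) then bounds the diameter of each $\gamma_{\mathbb H}[\tau_k,\tau_{k+1}]$ by $1/T$. By Lemma A.1(2), it is likely that all increments of $P'$ are small. We conclude that, on a likely event,
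$$\max_{k\le K}|L(t_k)-\Theta(\tau_k)|\ \text{ is small.} \tag{4.8}$$

*The lifetimes.* It is likely that $\tau_K\ge T/9$ and that $|\gamma_{\mathbb H}|\ge T^{1/4}$ after this time. By Lemma A.1, the expectation of $\Theta_\infty-\Theta(\tau_K)$ is therefore small. So $V_K$, and hence $U_K$, is small on a likely event. By Markov's inequality, conditionally on $\mathcal G_K$, there is $\beta=CT^{-c}$ such that the bounds
$$L_\infty-L(t_K)\le\beta,\qquad|L(t_K)-\Theta_\infty|\le\beta \tag{4.9}$$
are likely. Thus $|L_\infty-\Theta_\infty|$ is small on a likely event. The $L^p$ bounds show that its expectation is also small.

*Times $s\le L(t_K)$.* Choose $k$ with $L(t_k)\le s\le L(t_{k+1})$. By (4.5), Proposition 4.6 and Lemma A.2(3), the point $\eta^\circ(s)$ is at a small distance from $\gamma(\tau_k)=\gamma^\circ(\Theta(\tau_k))$. By (4.8), $|s-\Theta(\tau_k)|$ is small. Corollary A.3 shows that, on a likely event,
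$$\sup_{s\le L(t_K)}|\eta^\circ(s)-\gamma^\circ(s)|\ \text{ is small.} \tag{4.10}$$

*Times $s>L(t_K)$.* By (4.9) and Corollary A.3, $\gamma^\circ(s)$ is at a small distance from $\psi(\infty)$. For the discrete curve we use reversibility.

By Corollary A.3 and (4.9), it is likely that $L(t_K)\ge\beta$. So (4.10) and Corollary A.3 show that $\operatorname{diam}\eta^\circ[0,\beta]$ is small on a likely event. This statement concerns only the law of the LERW. The maps $\psi(-1/w)$ and $\psi_N(-1/w)$ satisfy the hypotheses of the theorem, so the statement also holds for the reversed walk.

By (4.9), the part of $\eta^\circ$ after time $L(t_K)$ therefore stays at a small distance from $b^N$ on a likely event. Finally, $|b^N-\psi(\infty)|\le C_0N^{-\alpha}$. Since $T$ is a fixed power of $N$, the theorem follows. ∎

## Appendix A. Estimates for SLE₂

We use four known estimates.

- By [JV, Proposition A.4] with $\beta=1/2$, and Brownian scaling, the following holds for $T\ge1$ and $y_*<1$. Outside an event of probability $Cy_*^c$,
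$$|\hat f_t'(iy)|\le CT^{1/4}y^{-1/2}\qquad(t\le4T,\ y\le y_*). \tag{A.1}$$
- After leaving $B(0,1)$, the curve $\gamma_{\mathbb H}$ returns to $B(0,r)$ with probability at most $Cr^c$ [FL].
- For real $x$ and $r\le|x|/4$, it hits $B(x,r)$ with probability at most $C(r/|x|)^3$ [AK].
- The measure $\mathbb E[\mu_{\mathbb H}\otimes\mu_{\mathbb H}]$ has the two-point Green's function as its density [LR1]. By [LR2], on $Q(\rho,\rho^2)\times Q(\rho,\rho^2)$ this density is at most $C\rho^{-C}|w-w'|^{-3/4}$.

**Lemma A.1.** *Let $\psi$ be regular and $0<r<1$.*

1. *There is $p\in(1,2]$ with $\|\Theta_\infty\|_p\le C$. Also $\mathbb E\,\mu(\psi\{|w|\ge1/r\})\le Cr^c$.*
2. *Outside an event of probability $Cr^c$, we have $\mu(\psi(B\cap\mathbb H))\le Cr^c$ for every disk $B$ of radius $r$.*

*Proof.* Write $Q_\rho=Q(\rho,\rho^2)$. Regularity gives $\operatorname{dist}(\psi(iy),\partial D)\le C\min(y,1/y)^\alpha$. So Lemma 2.3 yields
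$$\mathbb E\,\mu(\psi(\mathbb H\setminus Q_\rho))\le C\rho^c .$$
On $Q_\rho$ we have $|\psi'|\le C\rho^{-2}$, and hence $\|\mu(\psi(Q_\rho))\|_2\le C\rho^{-C}$.

The mass of $\psi(Q_{2^{-j-1}}\setminus Q_{2^{-j}})$ thus has $L^1$ norm $O(2^{-cj})$ and $L^2$ norm $O(2^{Cj})$. By interpolation, its $L^p$ norms are summable for $p$ close to $1$. This proves (1).

For (2), sum over the squares $B$ of a grid of mesh $r$:
$$\sum_B\mathbb E\,\mu(\psi(B\cap Q_\rho))^2\le C\rho^{-C}r^{5/4}.$$
Take $\rho$ to be a sufficiently small positive power of $r$ and apply Markov's inequality. ∎

**Lemma A.2.** *For $T\ge2$, the following hold outside an event of probability $CT^{-c}$.*

1. *$\sup_{[0,4T]}|W|\le T$ and $\sup_{[0,1/T]}|W|\le T^{-1/3}$.*
2. *$\operatorname{Im}\gamma_{\mathbb H}(t)\ge T^{-2}$ for $t\ge1/T$, and $|\gamma_{\mathbb H}(t)|\ge T^{1/4}$ for $t\ge T/9$.*
3. *$|\gamma_{\mathbb H}(t)-\gamma_{\mathbb H}(t')|\le1/T$ if $t,t'\le4T$ and $|t-t'|\le T^{-24}$.*
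4. *$\Theta(t+T^{-24})-\Theta(t)\ge T^{-C}$ for $t\le T$.*

*Proof.* We may assume that $T$ is large. Part (1) is a standard bound for Brownian motion.

By time $t$ the curve has left $B(0,\sqrt t)$. The return estimate gives the second claim of (2). It also shows that the curve avoids $B(0,1/T)$ after time $1/T$. Summing the boundary estimate over the disks $B(jT^{-2},2T^{-2})$, $|j|\ge T/2$, gives the first claim.

For (3), integrate (A.1) up to $y=T^{-3}$. Then apply Lemma 2.1 at this height, together with the Brownian modulus of continuity.

For (4), choose $x_0>0$ such that, with probability at least $x_0$,
$$\mu_{\mathbb H}\big(\gamma_{\mathbb H}[0,1]\cap\{\operatorname{Im}w\ge x_0,\ |w|\le1/x_0\}\big)\ge x_0 .$$
Divide $[0,2T]$ into intervals of length $T^{-26}$. The increments of $W$ on each interval drive an independent SLE. Call the interval successful if this SLE satisfies the rescaled version of the displayed event.

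By (1), Lemma 2.2 and covariance, $\Theta$ increases by at least $T^{-C}$ on a successful interval. The probability of a run of $T^2-2$ consecutive failures is at most $CT^{27}(1-x_0)^{T^2-2}$. Every interval of length $T^{-24}$ contains that many consecutive intervals of the partition. ∎

In particular $\Theta$ is almost surely strictly increasing, so $\gamma^\circ$ is well defined.

**Corollary A.3.** *Let $0<\beta<1$. Outside an event of probability $C\beta^c$, we have $\Theta_\infty\ge2\beta$, and $|\gamma^\circ(s)-\gamma^\circ(s')|\le C\beta^c$ whenever $|s-s'|\le\beta$.*

*Proof.* We may assume that $\beta$ is small. Choose $T$ so that the lower bound in Lemma A.2(4) equals $2\beta$. If $t<t'$ and $\Theta(t')-\Theta(t)\le\beta$, then either $t\ge T$ or $t'-t\le T^{-24}$. Apply part (2) in the first case and part (3) in the second, and use the regularity of $\psi$. ∎

## Appendix B. Grid domains

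### B.1. Proof of Lemma 4.1

Work in lattice units. Let $\Omega$ be the slit domain at step $n$, and let $\Omega'\subset\Omega$ be the union-of-squares domain of $A_n$. If $z\notin\Omega'$, the walk cannot reach $z$. Suppose that $z\in\Omega'$, and let $\varphi$ map $\Omega$ onto the unit disk with $\varphi(z)=0$.

A point $y\in\partial\Omega'$ lies either on $\partial D^N$ or on the square of a visited vertex. In the second case, the segment from $y$ toward the center of that square meets the slit within distance $1$. It does not cross a crosscut of $\Omega'$ from $a_n$ to $b^N$. So it ends on the left side of $\partial\Omega$ if $y$ is on the left side of $\partial\Omega'$, and similarly for the right side.

By the Beurling estimate, each side of $\varphi(\partial\Omega')$ lies within $\varepsilon=C\ell^{-1/2}$ of the corresponding arc of the circle. The Schwarz lemma shows that the two conformal radii agree up to a factor $1+O(\varepsilon)$.

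Brownian motion started within $\varepsilon$ of the circle exits within $\varepsilon^{1/2}$ of its starting point with probability $1-O(\varepsilon^{1/2})$. So the harmonic measures of the left sides, and hence the values of $S$, differ by $O(\ell^{-1/4})$. The formula now follows from (4.1) and the Markov property.

For the last claim, consider the path $F^N_{t(n)}(w+iy)$, $0\le y\le20M$. By Lemma 2.2, it stays at distance at least $M^{-C}\gg1/N$ from the boundary, so it misses the visited squares. It ends in $\psi_N\{|\zeta|>2M\}$. This set is connected and adjacent to $b^N$, and it misses the visited squares by the Beurling estimate. Hence the whole path lies in $\Omega'$. ∎

### B.2. Approximation of a quasidisk

Let $D\ni0$ be a quasidisk with distinct boundary points $a,b$. Delete the closed lattice squares that meet $\partial D$, and let $D^N$ be the remaining component of $0$.

By [JV, Lemma B.1] and its proof, the domains $D^N$ satisfy Ahlfors' three-point condition uniformly in $N$. Moreover, their normalized Riemann maps onto the disk are within $CN^{-1/2}\log N$ of that of $D$. The inverse maps are therefore uniformly Hölder continuous [Po, Chapter 5], and they converge uniformly at a power rate.

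Choose $a^N,b^N$ to be the boundary midpoints whose images on the circle are closest to those of $a,b$. By the Beurling estimate, the errors are $O(N^{-1/2})$. Composing with Möbius maps gives $\psi$ and $\psi_N$ satisfying the hypotheses of Theorem 4.2, with $\alpha$ and $C_0$ depending only on $(D,a,b)$.
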